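# A short proof of Braverman's index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman's theorem identifies the equivariant $L^2$-index of a deformed Dirac operator $T=D+ic(fv)$ on a complete manifold with Atiyah's index of the transversally elliptic symbol $ic(\xi+v)$. We give a direct proof. We write down a bounded operator $P$ on the same manifold that represents this symbol, and we check that $\operatorname{Re}\langle Ts,Ps\rangle\ge -b\|s\|^2$ on each isotypic component. An elementary Hilbert space lemma then shows that $T$ and $P$ have the same index. The proof uses no cobordism, gluing theorem, boundary value problem or $KK$-theory. It also removes the usual hypothesis on $df$.

## 1. Introduction

### 1.1. Setting

Let a compact Lie group $G$ act isometrically on a complete Riemannian $n$-manifold $M$ without boundary. Fix an invariant inner product on the Lie algebra $\mathfrak g$, and identify $TM$ with $T^*M$.

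Let $E=E^+\oplus E^-$ be an equivariant graded Hermitian Clifford module. Thus $c(\xi)$ is odd and skew-adjoint, and $c(\xi)^2=-|\xi|^2$. Let $\nabla$ be an invariant Hermitian Clifford connection preserving the grading. We also write $\nabla$ for the Levi-Civita connection. The Dirac operator is $D=\sum_j c(e_j)\nabla_{e_j}$, where $(e_j)$ is a local orthonormal frame. Its principal symbol is $ic(\xi)$.

For $X\in\mathfrak g$ and a section $s$ of $E$, put
$$X_M(x)=\tfrac{d}{dt}\big|_{0}\,e^{tX}x,\qquad L_Xs=\tfrac{d}{dt}\big|_{0}\,e^{-tX}\cdot s,\qquad \mu(X)=\nabla_{X_M}-L_X .$$
The operator $\mu(X)$ is a bundle endomorphism.

Let $\mathbf v:M\to\mathfrak g$ be a *taming map*. This is a smooth equivariant map such that the vector field $v(x)=\mathbf v(x)_M(x)$ has compact zero set $Z$. Put
$$\nu=1+|\mathbf v|+|v|+\|\nabla v\|+\|\mu(\mathbf v)\|,$$
where the last two terms are pointwise operator norms. Braverman [B, Def. 2.6] calls a smooth invariant function $f:M\to[0,\infty)$ *admissible* if
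$$\frac{f^2|v|^2}{|df|\,|v|+f\nu+1}\longrightarrow\infty\quad\text{at infinity.}\tag{1}$$
We need only the following immediate consequence of (1):
$$\frac{f|v|^2}{\nu}\longrightarrow\infty\quad\text{at infinity.}\tag{2}$$

The deformed Dirac operator is
$$T=D+ic(fv).$$
On a complete manifold, a Dirac operator plus a smooth self-adjoint bundle endomorphism is essentially self-adjoint on $C_c^\infty$ [C]. We write $T$ also for the closure. For an odd operator $T$, we write $T^\pm$ for its restrictions to the two graded summands.

### 1.2. The topological index

We recall the definition; see [A], [B, §5] or [PV, §3]. Let $T_G^*M$ be the set of covectors that annihilate the tangent spaces to the orbits. All $K$-groups have compact supports.

Let $N$ be a closed $G$-manifold. Let $A$ be an invariant classical pseudodifferential operator of order zero between equivariant bundles $F^+$ and $F^-$ on $N$. It is *transversally elliptic* if its principal symbol is invertible on $T^*_GN\setminus0$. In that case it has a class in $K_G(T_G^*N)$. This class is represented by any equivariant bundle map over $T_G^*N$ that equals the principal symbol for $|\xi|=1$ and is invertible for $|\xi|\ge1$.

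For each irreducible representation $V$, the induced operator
$$A_V:\operatorname{Hom}_G(V,L^2(N,F^+))\to\operatorname{Hom}_G(V,L^2(N,F^-))$$
is Fredholm (the short proof is recalled in §5). The formal sum $\sum_V(\operatorname{ind}A_V)\,V$ depends only on the class of $A$. This defines Atiyah's index map $\operatorname{ind}^N$ on $K_G(T^*_GN)$.

Now consider the symbol
$$\sigma(x,\xi)=ic(\xi+v(x)):E^+_x\to E^-_x .$$
On $T_G^*M$ we have $\xi\perp v$, so $\sigma$ is invertible there outside the compact set $\{x\in Z,\ \xi=0\}$. Choose a relatively compact invariant open set $U\supset Z$ and an equivariant open embedding $j:U\to N$ into a closed $G$-manifold. The topological index is
$$\operatorname{ind}^{\rm top}(E,\mathbf v)=\operatorname{ind}^N\big(j_*[\sigma|_U]\big).$$
It does not depend on $U$, $N$ or $j$ [A, Thm. 3.7]. Here $j_*$ is the usual extension map. If a symbol $\tau$ on $T_G^*N$ is invertible outside a compact subset of $T^*_GU$, then $[\tau]=j_*[\tau|_U]$.

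### 1.3. The result

**Theorem.** *Let $f\ge0$ be a smooth invariant function satisfying (2), for example any admissible function. Then every irreducible representation $V$ of $G$ has finite multiplicity $m_V^\pm$ in the $L^2$-kernel of $T^\pm$, and*
$$\sum_V(m_V^+-m_V^-)\,V=\operatorname{ind}^{\rm top}(E,\mathbf v).$$
*In particular the left side, the analytic index, is independent of $f$ and of the Clifford connection.*

For admissible $f$ this is Braverman's index theorem [B, Thm. 5.5], together with his theorem that the analytic index is well defined [B, Thm. 2.9].

### 1.4. Earlier proofs

I know of three.

* **Braverman [B]** first proves that the analytic index is invariant under non-compact cobordisms, using a Witten-type deformation, a model operator on a cylinder and IMS localization. He then constructs cobordisms that give a gluing formula, and reduces to a relatively compact set with a new complete metric. Finally, he deforms a transversally elliptic operator to an operator that is no longer transversally elliptic, and computes its kernel and cokernel.
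* **Ma and Zhang [MZ1]** devote a paper to a self-contained proof of the result in the setting of manifolds with boundary. In [MZ2, §1] they use Braverman's theorem to identify the transversal index with an Atiyah–Patodi–Singer index.
* **Loizides, Rodsphon and Song [LRS]** factor the class of $T$ as a Kasparov product, using the orbital Clifford algebra. They then deduce the theorem from Kasparov's index theorem for transversally elliptic operators [Ka, Thm. 8.18].

### 1.5. What is new

The new step is to compare $T$ directly with an order-zero representative $P$ of $\sigma$, on the original manifold and for the given $f$. The comparison consists of one anticommutator computation and one principal symbol computation.

The analytic index is never moved to another manifold or another metric, so none of its invariance properties has to be proved first. Only $P$ is moved to a closed manifold. This is immediate, because outside a compact set $P$ is a unitary bundle map that splits off as a direct summand. Since we never square $T$, we never differentiate $f$. This is why (2) can replace (1).

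The proof uses the facts in §§1.1–1.2, which are needed to define the two indices. Beyond these it uses only interior elliptic estimates, Rellich's lemma, the basic pseudodifferential calculus [H, §18.1] and the stability of the Fredholm index under compact perturbations. It uses no result of [B], [MZ1] or [LRS].

Several ingredients have precedents.

* The observation that $\nabla_v$ has order zero on isotypic components comes from Tian–Zhang [TZ] and [B].
* The operator $P$ is a smooth variant of the operator in [B, §14].
* The principle that a positive anticommutator forces equality of indices is due to Connes and Skandalis [CS], with an unbounded version due to Kucerovsky [Ku]. It is also the tool behind the factorization in [LRS]. Lemma 1 is an elementary instance of this principle, which we prove from scratch.

## 2. A Hilbert space lemma

For an odd self-adjoint Fredholm operator $T$ on a graded Hilbert space, write
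$$\operatorname{ind}T=\dim\ker T^+-\dim\ker T^- .$$
This is the Fredholm index of $T^+$.

**Lemma 1.** *Let $T$ and $P$ be odd self-adjoint operators on $H=H^+\oplus H^-$. Suppose that $T$ has compact resolvent, that $P$ is bounded and Fredholm, and that for some constant $b$*
$$\operatorname{Re}\langle Ts,Ps\rangle\ge-b\|s\|^2\qquad(s\in\operatorname{dom}T).\tag{3}$$
*Then $\operatorname{ind}T=\operatorname{ind}P$.*

*Proof.* Add to $H$ a finite-dimensional graded space on which $T=P=0$. This preserves the hypotheses and changes both indices by the same integer, which we may choose freely. So we may assume $\operatorname{ind}P=0$.

Then there is an odd self-adjoint operator $R$ that is unitary on $\ker P$ and zero on $(\ker P)^\perp$. The operator $P+R$ is invertible. Let $\Pi_k$ be the spectral projection of $T$ for $[-k,k]$. It is a function of $T^2$, so it is even. Since $R$ has finite rank, $\Pi_kR\Pi_k\to R$ in norm. Fix $k$ so large that
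$$P'=P+\Pi_kR\Pi_k$$
is invertible, say $\|P's\|\ge\delta\|s\|$ with $\delta>0$.

Since $\|T\Pi_k\|\le k$, the operator $P'$ satisfies (3) with $b+k$ in place of $b$. Hence, for $t>0$,
$$\|(T+tP')s\|^2\ge\big(t^2\delta^2-2t(b+k)\big)\|s\|^2 .$$
For large $t$, the odd self-adjoint operator $T+tP'$ therefore has zero kernel. With the graph norm on $\operatorname{dom}T$, the map $P':\operatorname{dom}T\to H$ is compact. Thus $\operatorname{ind}T=\operatorname{ind}(T+tP')=0$. ∎

## 3. The comparison operator

Fix an irreducible unitary representation $(V,\rho)$. We work on the multiplicity space
$$H=\operatorname{Hom}_G(V,L^2(M,E))=L^2(M,E\otimes V^*)^G .$$
Invariant operators on sections of $E$ act on $H$, and we denote them by the same letters. On $H$ we have $\dim\ker T^\pm=m_V^\pm$.

Let $H_c\subset H$ consist of the smooth compactly supported elements. Averaging over $G$ shows that $H_c$ is a core for $T$ on $H$.

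For $s\in H_c$, equivariance gives $L_Xs=-s\circ\rho(X)$. Hence $\nabla_vs=\mu(\mathbf v)s-s\circ\rho(\mathbf v)$, and so
$$|\nabla_vs|\le a\,\nu\,|s|\quad\text{pointwise},\tag{4}$$
with a constant $a$ depending only on $V$.

Choose an invariant function $\chi\in C_c^\infty(M,[0,1])$ with $\chi=1$ on $Z$, and let $C=\operatorname{supp}\chi$. Put
$$h=(\chi^2+|v|^2)^{-1/2},\qquad w=hv,\qquad S=ic(w).$$
The bundle map $S$ is smooth, invariant, odd and self-adjoint. It has norm at most $1$, and it is unitary outside $C$.

Take any classical pseudodifferential operator $Q_0$ of order zero from $E^+$ to $E^-$ with principal symbol $ic(\xi)/|\xi|$. Let $Q^+$ be the average of $\chi Q_0\chi$ over $G$, and let $Q^-=(Q^+)^*$. Together they form an invariant, odd, self-adjoint classical operator $Q$ of order zero, with principal symbol $i\chi^2c(\xi)/|\xi|$. Its Schwartz kernel is supported in $C\times C$. It is bounded on $L^2$, and $Q=1_CQ1_C$, where $1_C$ is multiplication by the indicator function of $C$.

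The comparison operator is
$$P=S+Q .$$

**Lemma 2.** *On $H$, the operator $T$ has compact resolvent, and (3) holds for some $b$.*

*Proof.* **The term $S$.** The Clifford relations give
$$TS+ST=2fh|v|^2+i\sum_jc(e_j)\,c(\nabla_{e_j}w)-2ih\nabla_v .$$
For $s\in H_c$ we have $2\operatorname{Re}\langle Ts,Ss\rangle=\langle(TS+ST)s,s\rangle$. So (4) yields
$$\operatorname{Re}\langle Ts,Ss\rangle\ge\int_M\phi\,|s|^2,\qquad \phi=fh|v|^2-\tfrac n2\|\nabla w\|-ah\nu .\tag{5}$$

Outside $C$ we have $h=1/|v|$ and
$$\nabla_Yw=|v|^{-1}\big(\nabla_Yv-\langle\nabla_Yv,w\rangle w\big),$$
so $\|\nabla w\|\le\nu/|v|$. Therefore, outside $C$,
$$\phi\ge\frac{\nu}{|v|}\Big(\frac{f|v|^2}{\nu}-\frac n2-a\Big).$$
Since $\nu\ge|v|$, condition (2) shows that $\phi\to+\infty$ at infinity. As $\phi$ is continuous, $\phi\ge-b_0$ for some $b_0\ge0$.

**The term $Q$.** The operator $QT$ has order one, compactly supported Schwartz kernel, and principal symbol $\chi^2|\xi|$. Let $B=B_0\chi$, where $B_0$ is a properly supported classical operator of order $1/2$ with principal symbol $|\xi|^{1/2}$. Then $QT-B^*B$ has order zero and compactly supported Schwartz kernel. So it is bounded on $L^2$, say with norm $b_1$. For $s\in H_c$,
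$$\operatorname{Re}\langle Ts,Qs\rangle\ge\|Bs\|^2-b_1\|s\|^2\ge-b_1\|s\|^2 .$$
Adding (5) gives (3) on $H_c$, with $b=b_0+b_1$. The inequality extends to $\operatorname{dom}T$ because $H_c$ is a core and $P$ is bounded.

**Compact resolvent.** Let $\mathcal B$ be the set of $s\in H_c$ with $\|s\|\le1$ and $\|Ts\|\le1$. By (5) and $\|S\|\le1$,
$$\int_M(\phi+b_0)|s|^2\le1+b_0\qquad(s\in\mathcal B).$$
The weight $\phi+b_0$ is non-negative and tends to infinity. So the elements of $\mathcal B$ have uniformly small $L^2$-norm outside a sufficiently large compact set. Their restrictions to any compact set form a precompact subset of $L^2$, by the interior elliptic estimate for $T$ and Rellich's lemma. Hence $\mathcal B$ is precompact in $H$. Since $H_c$ is a core, the inclusion $\operatorname{dom}T\to H$ is compact. ∎

## 4. The index of the comparison operator

**Lemma 3.** *On $H$, the operator $P$ is Fredholm, and $\operatorname{ind}P$ is the coefficient of $V$ in $\operatorname{ind}^{\rm top}(E,\mathbf v)$.*

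*Proof.* **Extension to a closed manifold.** Choose a relatively compact invariant open set $U\supset C$ with smooth boundary, for instance a regular sublevel set of a proper invariant function $M\to[0,\infty)$. Doubling $\overline U$ and $E^-|_{\overline U}$ gives a closed $G$-manifold $N$, an open embedding $j:U\to N$, and an equivariant Hermitian bundle $F^-$ on $N$ extending $E^-|_U$. Give $N$ an invariant metric that agrees with that of $M$ near $C$.

Define $F^+$ by gluing $E^+|_U$ to $F^-|_{N\setminus C}$ over $U\setminus C$, using the unitary map $S^+$. Then $S^+|_U$ extends to a smooth bundle map $S_N:F^+\to F^-$ that is the identity over $N\setminus C$. Extend $Q^+$ by zero, and put
$$A=S_N+Q^+ .$$
This is an invariant classical operator of order zero on $N$.

Split each $L^2$-space as the sections over $C$ plus the sections over the complement of $C$. Since $Q=1_CQ1_C$, we get
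$$P^+=P_C\oplus S^+|_{M\setminus C},\qquad A=P_C\oplus\operatorname{Id},\tag{6}$$
with the same operator $P_C$ in both formulas. The splittings are equivariant, and both second summands are unitary.

**The symbol.** For $0\le t\le1$, define over $U$
$$\sigma_t=ic(\alpha_t\xi+\beta_tv),\qquad\alpha_t=1-t+t\chi^2,\qquad\beta_t=1-t+th .$$
On $T^*_GU$ we have $\xi\perp v$, so
$$\sigma_t^*\sigma_t=\alpha_t^2|\xi|^2+\beta_t^2|v|^2 .$$
Here $\beta_t>0$ everywhere and $\alpha_t=1$ on $Z$. So every $\sigma_t$ is invertible on $T^*_GU$ outside the same compact set $\{x\in Z,\ \xi=0\}$. Hence $[\sigma_1]=[\sigma_0]=[\sigma|_U]$.

The symbol $\tau=S_N+i\chi^2c(\xi)$ on $T^*N$ equals $\sigma_1$ over $U$ and the identity over $N\setminus C$. For $|\xi|=1$ it equals the principal symbol of $A$. Thus $A$ is transversally elliptic, and its class is
$$[\tau]=j_*[\sigma_1]=j_*[\sigma|_U].$$
By §1.2, $A_V$ is Fredholm and its index is the coefficient of $V$ in $\operatorname{ind}^{\rm top}(E,\mathbf v)$. By (6), the same holds for $P^+:H^+\to H^-$. Since $P^-=(P^+)^*$, the lemma follows. ∎

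**Proof of the Theorem.** By Lemma 2, the multiplicities $m_V^\pm$ are finite. By Lemmas 2 and 3, the operators $T$ and $P$ on $H$ satisfy the hypotheses of Lemma 1. Hence
$$m_V^+-m_V^-=\operatorname{ind}T=\operatorname{ind}P .$$
By Lemma 3, this is the coefficient of $V$ in $\operatorname{ind}^{\rm top}(E,\mathbf v)$. The topological index involves neither $f$ nor $\nabla$, which gives the last assertion. ∎

## 5. Complements

**Admissible functions exist.** This is [B, Lemma 2.7]. Here is a short proof. Let $(\psi_k)_{k\ge1}$ be a locally finite invariant smooth partition of unity with compact supports. With $h$ as in §3, choose $\varepsilon_k>0$ such that
$$\varepsilon_k\big(h|d\psi_k|+h^2\nu\psi_k\big)\le2^{-k}.$$
Then $u=\sum_k\varepsilon_k\psi_k$ is smooth, positive and invariant, and $h|du|+h^2\nu u\to0$ at infinity. For $f=1/u$, the reciprocal of the quotient in (1) equals
$$h|du|+h^2\nu u+(hu)^2$$
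outside $C$. There $hu\le h^2\nu u$, so this expression tends to zero.

**Condition (2) is strictly weaker than (1).** Let $S^1$ rotate the flat cylinder $\mathbb R\times S^1$. Take $\mathbf v$ to be a non-zero constant, and take translation-invariant Clifford data. Then $|v|$ and $\nu$ are constant. The function $f(x,\theta)=2+x^2+\sin(x^5)$ satisfies (2). It is not admissible, because $f^2/|df|$ stays bounded along a sequence tending to infinity.

**The Fredholm property in §1.2.** We recall Atiyah's argument, which also shows that smooth and $L^2$ sections give the same index. Let $(X_k)$ be an orthonormal basis of $\mathfrak g$, and put $\Omega=-\sum_kL_{X_k}^2$. Let $\Lambda$ be an invariant self-adjoint operator of order $-1$ on $F^+$ with principal symbol $|\xi|^{-1}$. If $p$ is the principal symbol of $A$, then $A^*A+\Lambda\Omega\Lambda$ has principal symbol
$$p^*p+|\xi|^{-2}\sum_k\langle\xi,(X_k)_N\rangle^2>0 .$$
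So this operator is elliptic of order zero, hence Fredholm. On the $V$-multiplicity space $\Omega$ is a scalar, so $\Lambda\Omega\Lambda$ acts there as a multiple of the compact operator $\Lambda^2$. Thus $A_V^*A_V$ is Fredholm. Since $\Lambda^2$ has order $-2$, repeated elliptic regularity shows that its kernel consists of smooth sections. The same argument applies to $A_VA_V^*$.

**Excision.** By the Theorem and §1.2, the analytic index depends only on the data in an arbitrarily small invariant neighbourhood of $Z$. In [B] this is a consequence of cobordism invariance and a step towards the index theorem. Here it is a corollary. The cobordism theorem itself [B, Thm. 3.7] is a separate result, which is neither used nor reproved here.
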